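\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Ass{\operatorname{Ass}}
\def\Spec{\operatorname{Spec}}
\def\bsf{{\boldsymbol{f}}}
\def\fraka{\mathfrak{a}}
\def\frakm{\mathfrak{m}}
\def\frakp{\mathfrak{p}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calD{\mathcal{D}}
\def\calF{\mathcal{F}}
\def\del{\partial}
\def\bar{\overline}

\begin{document}
\title[Associated primes over a smooth $\mathbb{Z}$-algebra]{An elementary proof of the finiteness of associated primes for local cohomology of a smooth $\mathbb{Z}$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhatt, Blickle, Lyubeznik, Singh, and Zhang that each local cohomology module $H^k_\fraka(R)$ of a smooth $\ZZ$-algebra $R$ has finitely many associated primes. The theories of $\calD$-modules and $\calF$-modules are not needed: integer torsion is controlled by Taylor's formula, a degree estimate, and the pigeonhole principle.
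\end{abstract}
\maketitle

\section{Introduction}

Local cohomology modules of a Noetherian ring are seldom finitely generated, and Huneke~\cite[Problem~4]{Hu} asked whether their sets of associated primes are nonetheless finite. They need not be. Singh~\cite{Si} found a hypersurface over $\ZZ$ with a local cohomology module that has $p$-torsion for every prime integer $p$, and Katzman~\cite{Ka} gave a counterexample over a field.

For regular rings the question was raised by Lyubeznik~\cite[Remark~3.7]{Ly1}. Here finiteness holds in prime characteristic~\cite{HS}, for local or affine algebras over a field of characteristic zero~\cite{Ly1}, and for unramified local rings of mixed characteristic~\cite{Ly3}; see also~\cite{Mu}. Ma~\cite{Ma1} has recently shown that it fails for ramified regular local rings. Over the integers, the basic result is due to Bhatt, Blickle, Lyubeznik, Singh, and Zhang~\cite[Theorem~1.2]{BBLSZ}:

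\begin{theorem}
\label{theorem:main}
If $R$ is smooth over $\ZZ$, then $\Ass_R H^k_\fraka(R)$ is finite for every ideal $\fraka$ of $R$ and every integer $k\ge0$.
\end{theorem}

Their proof compares $p$-torsion in local cohomology with $p$-torsion in Koszul cohomology. It combines base change for rings of differential operators with three substantial theorems. The first is that local cohomology modules of $R/pR$ have finite length as $\calD$-modules~\cite[Corollary~5.10]{Ly2}, a consequence of the theory of $\calF$-modules. The second is that these $\calD$-modules are generated by the image of Koszul cohomology~\cite[Corollary~4.4]{ABL}; this rests on finite length and on Frobenius descent. The third is finiteness over $\QQ$, which comes from the theory of holonomic $\calD$-modules~\cite{Ly1}. As far as we know, no simpler treatment of the torsion has appeared; the same method is used in the recent paper~\cite{Ma2}.

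We prove Theorem~\ref{theorem:main} without these tools. In \'etale coordinates, a \v Cech cochain $z$ modulo $p$ has, for each power $q$ of $p$, a unique expansion $z=\sum x^az_a^q$ with $0\le a_i<q$. We call the $z_a$ its digits. Taylor's formula shows that $z$ lifts to a cocycle over $\ZZ$ precisely when every $z_a^q$ does, and a degree estimate shows that for large $q$ the digits lie in a fixed finite set. Two applications of the pigeonhole principle then take the place of the first two theorems above. A direct dimension count takes the place of the third. Beyond basic commutative algebra, we need only three textbook facts about \'etale maps.

The comparison with Koszul cohomology, and the idea of lifting classes by means of differential operators over $\ZZ$, are from~\cite{BBLSZ}. Digits are values of Cartier operators, familiar from Christol's theorem~\cite{Ch}, and the degree estimate is Anderson's~\cite{An}, see also~\cite[\S\,9.2]{BS}. The closest precedent for our use of it is~\cite[Theorem~3.7 and Corollary~3.8]{ABL}, where a degree bound shows that $1/f$ generates $R_f$ as a $\calD$-module when $R$ is a polynomial ring over a field of characteristic $p$. The dimension count goes back to Bernstein~\cite{Be}; we adapt the form that Lyubeznik~\cite[Proposition~3.1]{Ly4} gave it, following Bavula~\cite{Ba}. Our contribution is the argument of \S\,\ref{section:proof}, which treats the torsion directly on cocycles.

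The lemmas are proved in \S\,\ref{section:digits}, and the theorem in \S\,\ref{section:proof}. In \S\,\ref{section:dedekind} we recover the extension to Dedekind base rings.

\section{Derivatives and digits}
\label{section:digits}

\subsection{\'Etale coordinates}
\label{subsection:etale}

The facts that we need are the following; see \cite[\S\,17]{Gr} and \cite[Tags~054L and~0EBS]{St}.
\begin{enumerate}[\quad\rm(a)]
\item If $R$ is smooth over a ring $\Lambda$, then $\Spec R$ has a finite cover by open sets $\Spec R_g$ such that each $R_g$ is \'etale over a polynomial ring over $\Lambda$.

\item An \'etale $S$-algebra $A$ is finitely presented and flat, with finite fibers. If $J$ is a nilpotent ideal of an $S$-algebra $T$, then each $S$-algebra map $A\to T/J$ lifts uniquely to $T$.

\item If $A$ is \'etale over an $\FF_p$-algebra $S$, and $F$ is the Frobenius map of $S$, then the map $S\otimes_{F^e,S}A\to A$ with $s\otimes z\mapsto sz^{p^e}$ is an isomorphism.
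\end{enumerate}

Let $A$ be \'etale over $\Lambda[x]=\Lambda[x_1,\dots,x_d]$. Applying (b) modulo each power of the ideal $(y_1,\dots,y_d)$ gives the \emph{Taylor expansion}: the unique $\Lambda$-algebra map
\[
\tau\colon A\longrightarrow A[[y_1,\dots,y_d]]
\]
such that $\tau(x_i)=x_i+y_i$ and each $\tau(z)$ has constant term $z$. We use two kinds of coefficients:
\begin{align*}
\del_i(z)\ &=\ \text{the coefficient of $y_i$ in $\tau(z)$}\,,\\
\Delta_q(z)\ &=\ \text{the coefficient of $(y_1\cdots y_d)^{q-1}$ in $\tau(z)$}\,.
\end{align*}
The $\del_i$ are the usual commuting derivations that extend $\del/\del x_i$. By the uniqueness in (b), the $\Lambda$-linear operators $\del_i$ and $\Delta_q$ commute with all maps of \'etale $\Lambda[x]$-algebras.

Once generators of an algebra over a field are fixed, the \emph{degree} of an element will mean the least degree of a polynomial in the generators that represents it, with $\deg0=0$. For a multi-index $a$, we write $|a|=\sum a_i$, and $a<q$ if $0\le a_i<q$ for each $i$.

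\subsection{Digits}
\label{subsection:digits}

Let $A$ be \'etale over $\ZZ[x]$, let $p$ be a prime integer, and set $\bar A=A/pA$. Throughout, $q=p^e$. By (c), each $z\in\bar A$ has a unique expansion
\begin{equation}
\label{equation:expansion}
z\ =\ \sum_{a<q}x^az_a^q\qquad\text{ with }z_a\in\bar A\,.
\end{equation}
We call the $z_a$ the \emph{digits of $z$ in base $q$}, and write $\Sigma_e(z)$ for the set of these digits. By uniqueness, $z\mapsto z_a$ is additive, and $(r^qz)_a=rz_a$ for $r\in\bar A$. Expanding each digit in its turn gives
\begin{equation}
\label{equation:iterate}
\Sigma_{e+e'}(z)\ =\ \bigcup_{w\in\Sigma_{e'}(z)}\Sigma_e(w)\,.
\end{equation}

\begin{lemma}
\label{lemma:taylor}
For $z\in\bar A$ and $a<q$, one has $z_a^q=\Delta_q\big(x_1^{q-1-a_1}\cdots x_d^{q-1-a_d}z\big)$.
\end{lemma}

\begin{proof}
For $r\in\bar A$ we have $\tau(r^q)\equiv r^q$ modulo $(y_1^q,\dots,y_d^q)$, so $\Delta_q$ is linear over $q$-th powers. It sends $(x_1\cdots x_d)^{q-1}$ to $1$, and every other $x^b$ with $b<q$ to $0$. Hence it kills each monomial whose exponents are not all congruent to $-1$ modulo $q$. Now substitute~\eqref{equation:expansion} for $z$.
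\end{proof}

\begin{lemma}
\label{lemma:finite}
There is a finite subset $V$ of $\bar A$ such that each $z\in\bar A$ satisfies $\Sigma_e(z)\subseteq V$ for all large $e$.
\end{lemma}

\begin{proof}
Fix generators $u_1,\dots,u_s$ of the $\FF_p$-algebra $\bar A$. Let $\gamma$ be an integer bounding the degrees of the base $p$ digits of the finitely many monomials $u^b$ with $b<p$. Sorting the terms of $z$ by their exponents modulo $p$, write
\[
z\ =\ \sum_{b<p}u^bg_b^p\qquad\text{ with }\deg g_b\le(\deg z)/p\,.
\]
The base $p$ digits $z_a=\sum_b(u^b)_a\,g_b$ then have degree at most $\gamma+(\deg z)/p$. By~\eqref{equation:iterate} and induction, the elements of $\Sigma_e(z)$ have degree at most $2\gamma+(\deg z)/p^e$. Take $V$ to be the set of elements of degree at most $2\gamma$.
\end{proof}

\subsection{Koszul and \v Cech cocycles}
\label{subsection:koszul}

Let $R$ be \'etale over $\ZZ[x]$, and let $\bsf=f_1,\dots,f_t$ generate an ideal $\fraka$. For $I\subseteq\{1,\dots,t\}$, set $f_I=\prod_{i\in I}f_i$. The \v Cech complex $C^\bullet$, with
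\[
C^j\ =\ \prod_{|I|=j}R_{f_I}\,,
\]
has cohomology $H^j_\fraka(R)$. Each $C^j$ is itself an \'etale $R$-algebra, so the preceding subsections apply to it. The differential is built from signed localization maps, and therefore commutes with $\del_i$ and $\Delta_q$.

The Koszul complex $K^\bullet(\bsf^q;R)$ maps to $C^\bullet$ by $(g_I)\mapsto(g_I/f_I^q)$, and $C^\bullet$ is the direct limit of these complexes. The same is true modulo $p$.

\begin{lemma}
\label{lemma:koszul}
Let $z\in\bar C^j$ be a cocycle. For all large $e$, every element of $\Sigma_e(z)$ is the image of a cocycle in $K^j(\bsf;\bar R)$.
\end{lemma}

\begin{proof}
For all large $q$ we have $z=(g_I/f_I^q)$, where $(g_I)$ is a cocycle in $K^j(\bsf^q;\bar R)$, that is,
\[
\sum_{i\in J}\pm f_i^q\,g_{J\smallsetminus\{i\}}\ =\ 0\qquad\text{ whenever }|J|=j+1\,.
\]
Taking $a$-th digits in these equations shows that $\big((g_I)_a\big)$ is a cocycle in $K^j(\bsf;\bar R)$. Its image $\big((g_I)_a/f_I\big)$ is $z_a$.
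\end{proof}

\subsection{Characteristic zero}
\label{subsection:zero}

The remaining lemma serves only to reprove finiteness over a field of characteristic zero, which \cite{BBLSZ} quotes from~\cite{Ly1}. A reader who grants that result may go directly to~\S\,\ref{section:proof}.

\begin{lemma}
\label{lemma:zero}
Let $L$ be a field of characteristic zero, $R$ an \'etale $L[x]$-algebra, and $A$ an \'etale $R$-algebra. If $B$ is an $R$-submodule of $A$ that is closed under each $\del_i$, then $\Ass_R(A/B)$ is finite.
\end{lemma}

\begin{proof}
The $\del_i$ act on $M=A/B$ and satisfy the Leibniz rule. Suppose that $m\in M$ has prime annihilator $\frakp$. We claim that
\begin{equation}
\label{equation:parts}
g\,\del^bm\ =\ (-1)^{|b|}\,\del^b(g)\,m\qquad\text{ for }g\in\frakp^{|b|}\,.
\end{equation}
Indeed, if this holds for $b$, then each $g\in\frakp^{|b|+1}$ kills $\del^bm$. Differentiating gives $g\,\del_i\del^bm=-\del_i(g)\,\del^bm$ with $\del_i(g)\in\frakp^{|b|}$, and the claim follows by induction.

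Renumber so that $x_{h+1},\dots,x_d$ is a maximal subset of the variables that is algebraically independent modulo $\frakp$, and set $T=L[x_{h+1},\dots,x_d]$. For $i\le h$, choose a nonzero $g_i\in T[x_i]$ that maps into $\frakp$ and has least degree in $x_i$. Then $\del_i(g_i)\notin\frakp$. Consider a finite sum $w=\sum r_b\,\del^bm$, with $b\in\NN^h$ and with $r_b\in T$ not all zero. Choose $c$ with $r_c\neq0$ and $|c|$ maximal, and set $g=g_1^{c_1}\cdots g_h^{c_h}$. The element $\del^b(g)=\prod_i\del_i^{b_i}(g_i^{c_i})$ lies in $\frakp$ if some $b_i<c_i$, and lies outside $\frakp$ if $b=c$. Hence~\eqref{equation:parts} gives $gw=\pm r_c\,\del^c(g)\,m$, which is nonzero in $M_\frakp$. Thus, for each $n$, the $\binom{n+d}{d}$ elements
\begin{equation}
\label{equation:family}
x_{h+1}^{b_{h+1}}\cdots x_d^{b_d}\ \del_1^{b_1}\cdots\del_h^{b_h}\,m\qquad\text{ with }b_1+\dots+b_d\le n
\end{equation}
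are $L$-linearly independent in $M_\frakp$. Each of them is killed by a power of $\frakp$.

Now take $\ell$ distinct associated primes, and form the family~\eqref{equation:family} for each. These families are jointly independent in $M$: given a nontrivial relation, localize at a prime that is minimal among those involved, so that the terms from the other families vanish.

Fix generators of the $L$-algebra $A$. There is a constant $\gamma\ge1$ such that each $\del_i$, and multiplication by each $x_i$, raises degrees by at most $\gamma$. Since $A$ has Krull dimension at most $d$, there is a constant $\lambda$ such that, for all $n$, the elements of degree at most $n$ form a space of dimension at most $\lambda(n+1)^d$. If the $\ell$ chosen elements $m$ have representatives of degree at most $n_0$, it follows that
\[
\ell\binom{n+d}{d}\ \le\ \lambda\,(n_0+\gamma n+1)^d\qquad\text{ for all }n\,.
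\]
Letting $n$ grow gives $\ell\le d!\,\lambda\gamma^d$.
\end{proof}

\section{The main theorem}
\label{section:proof}

Theorem~\ref{theorem:main} is the last part of the following statement; the first part is the torsion criterion of~\cite[Theorem~3.1]{BBLSZ}.

\begin{theorem}
\label{theorem:integer}
Suppose that $R$ is smooth over $\ZZ$, and that $\bsf=f_1,\dots,f_t$ generates the ideal~$\fraka$. The following hold for each $k\ge0$ and each prime integer $p$.
\begin{enumerate}[\quad\rm(1)]
\item If $H^k(\bsf;R)$ has no $p$-torsion, then neither does $H^k_\fraka(R)$.

\item Only finitely many associated primes of $H^k_\fraka(R)$ contain $p$.

\item $\Ass_RH^k_\fraka(R)$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions can be checked on a finite affine cover of $\Spec R$, so by (a) we may assume that $R$ is \'etale over $\ZZ[x]$. Let $V$ be the finite set that Lemma~\ref{lemma:finite} provides for $A=C^{k-1}$. Let $Z$ be the module of cocycles in $\bar C^{k-1}$, and $N$ the submodule of those that lift to cocycles in $C^{k-1}$. Since $C^\bullet$ is flat over $\ZZ$ and coboundaries always lift, the connecting homomorphism induces an isomorphism
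\begin{equation}
\label{equation:torsion}
Z/N\ \cong\ \{\eta\in H^k_\fraka(R)\mid p\eta=0\}\,.
\end{equation}
For all $w\in\bar C^{k-1}$ and all $q=p^e$, we have
\begin{equation}
\label{equation:key}
w\in N\quad\iff\quad v^q\in N\ \text{ for every }v\in\Sigma_e(w)\,.
\end{equation}
Indeed, $\Delta_q$ is defined over $\ZZ$ and commutes with the differential, so it preserves the $R$-module $N$, and Lemma~\ref{lemma:taylor} gives the forward implication. The converse follows from~\eqref{equation:expansion}.

(1) By the analogue of~\eqref{equation:torsion} for the Koszul complex, every cocycle in $K^{k-1}(\bsf;\bar R)$ lifts to a cocycle over $R$, and so has its image in $N$. Let $z\in Z$. By Lemmas~\ref{lemma:finite} and~\ref{lemma:koszul}, there is an $e_0\ge1$ with
\[
\Sigma_e(z)\ \subseteq\ V\cap N\qquad\text{ for all }e\ge e_0\,.
\]
As $V$ is finite, two of the sets $\Sigma_{e_0}(z),\,\Sigma_{2e_0}(z),\,\Sigma_{3e_0}(z),\dots$ coincide, say
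\[
\Sigma_e(z)\ =\ \Sigma_{e+e'}(z)\qquad\text{ with }e'\ge e_0\,.
\]
By~\eqref{equation:iterate}, each $v\in\Sigma_e(z)$ then belongs to $\Sigma_e(w)$ for some $w\in\Sigma_{e'}(z)\subseteq N$. Applying~\eqref{equation:key} to $w$ gives $v^q\in N$, and applying it to $z$ gives $z\in N$. Thus $Z=N$.

(2) By~\eqref{equation:torsion}, an associated prime containing $p$ has the form $\frakp=(N:_Rz)$ with $z\in Z$. Since $\frakp$ is prime, $r\in\frakp$ if and only if $r^qz\in N$. The digits of $r^qz$ are the $rz_a$, so~\eqref{equation:key} gives
\begin{equation}
\label{equation:prime}
\frakp\ =\ \{r\in R\mid(rv)^q\in N\ \text{ for every }v\in\Sigma_e(z)\}\,.
\end{equation}
For fixed $e$, the prime $\frakp$ is therefore determined by the set $\Sigma_e(z)$. Given finitely many such primes, choose $e$ so large that all the corresponding sets lie in $V$. It follows that there are at most $2^{|V|}$ of them.

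(3) The module $H^k(\bsf;R)$ is Noetherian, so it has $p$-torsion for only finitely many $p$. By (1) and (2), only finitely many associated primes of $H^k_\fraka(R)$ contain a prime integer. The others extend to distinct associated primes of $H^k_\fraka(R\otimes_\ZZ\QQ)$. This is a submodule of $A/B$, where $A=C^k\otimes_\ZZ\QQ$ and $B$ is the module of coboundaries. As $B$ is closed under the $\del_i$, Lemma~\ref{lemma:zero} completes the proof.
\end{proof}

The lifts produced by the proof are explicit:

\begin{example}
Take $R=\ZZ[x,y]$ and $\bsf=x,\,y,\,x+y$. With suitable signs, the three terms of the identity
\[
\frac1{xy}\ =\ \frac1{x(x+y)}+\frac1{y(x+y)}
\]
form a cocycle $w\in C^2$. Its $p$-th power is a cocycle modulo $p$, but not over $\ZZ$. The base $p$ digit of $w$ with index $(p-1,p-1)$ is $w$ itself, so $\Delta_p(w)$ is a cocycle over $\ZZ$ that is congruent to $w^p$. For $p=2$, it is the identity
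\[
\frac1{x^2y^2}\ =\ \frac{3x+y}{x^2(x+y)^3}+\frac{x+3y}{y^2(x+y)^3}\,.
\]
\end{example}

\section{Dedekind base rings}
\label{section:dedekind}

Counting dimensions in place of elements, we also obtain \cite[Theorem~4.3]{BBLSZ}. We do not treat the formal power series rings considered in \cite[\S\,4]{BBLSZ}, since our degree estimates require finitely generated algebras.

\begin{theorem}
\label{theorem:dedekind}
Let $\Lambda$ be a Dedekind domain of characteristic zero whose residue fields at nonzero primes have positive characteristic. If $R$ is smooth over $\Lambda$, then $\Ass_RH^k_\fraka(R)$ is finite for every ideal $\fraka$ and every $k\ge0$.
\end{theorem}

\begin{proof}
We may assume that $R$ is \'etale over $\Lambda[x]$. Lemma~\ref{lemma:zero} handles the associated primes lying over the zero ideal. Let $\frakm$ be a nonzero prime of $\Lambda$, and let $\bsf$ generate $\fraka$. It is enough to show that only finitely many associated primes of $H^k_\fraka(R)$ lie over $\frakm$, and that there are none unless an associated prime of $H^k(\bsf;R)$ lies over $\frakm$.

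After localizing, $\Lambda$ is a discrete valuation ring with uniformizer $\pi$. It is contained in a discrete valuation ring $\Lambda'$ with the same uniformizer and with perfect residue field \cite[Theorem~29.1]{Mat}. The map $R\to R'=R\otimes_\Lambda\Lambda'$ is faithfully flat, so the associated primes of an $R$-module $M$ are exactly the contractions of those of $M\otimes_RR'$, see \cite[Theorem~23.2]{Mat}. Hence we may assume that $\kappa=\Lambda/\pi\Lambda$ is perfect, of characteristic $p$.

Let bars now denote reduction modulo $\pi$. The arguments of \S\,\ref{subsection:digits} and \S\,\ref{subsection:koszul} apply unchanged, except that $V$ is a finite-dimensional $\kappa$-vector space. So do the proofs of \eqref{equation:torsion}, \eqref{equation:key}, and~\eqref{equation:prime}, with $\pi$-torsion in place of $p$-torsion. It remains to replace the two uses of the pigeonhole principle.

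In (1), let $U_e$ be the $\kappa$-span of $\bigcup_{i\ge e}\Sigma_i(z)$. These spaces decrease and eventually lie in $V$, so $U_e=U_{e+e_0}$ for some $e$. Each $v\in\Sigma_e(z)$ is then a linear combination of elements of the sets $\Sigma_{e+e'}(z)$ with $e'\ge e_0$. As before, these elements have their $q$-th powers in $N$. Hence $v^q\in N$, and so $z\in N$.

In (2), consider the $R$-module $N_e=\{w\in\bar C^{k-1}\mid w^q\in N\}$. By~\eqref{equation:prime}, the prime $\frakp$ is the intersection of the finitely many ideals $(N_e:_Rv)$ with $v\in\Sigma_e(z)$, and so equals one of them. Thus, for large $e$, any finite collection of these primes consists of annihilators of elements of $V$ modulo $N_e$. Elements with distinct prime annihilators are $\kappa$-linearly independent, as one sees by localizing a relation at a prime that is minimal among those involved. There are therefore at most $\dim_\kappa V$ such primes.
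\end{proof}

\begin{thebibliography}{BBLSZ}

\bibitem[ABL]{ABL}
J.~\`Alvarez Montaner, M.~Blickle, and G.~Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett.~\textbf{12} (2005), 459--473.

\bibitem[An]{An}
G.~W.~Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory~\textbf{80} (2000), 291--303.

\bibitem[Ba]{Ba}
V.~V.~Bavula, \emph{Dimension, multiplicity, holonomic modules, and an analogue of the inequality of Bernstein for rings of differential operators in prime characteristic}, Represent. Theory~\textbf{13} (2009), 182--227.

\bibitem[Be]{Be}
I.~N.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl.~\textbf{6} (1972), 273--285.

\bibitem[BBLSZ]{BBLSZ}
B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh, and W.~Zhang, \emph{Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes}, Invent. Math.~\textbf{197} (2014), 509--519.

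\bibitem[BS]{BS}
M.~Blickle and K.~Schwede, \emph{$p^{-1}$-linear maps in algebra and geometry}, in: Commutative algebra, 123--205, Springer, New York, 2013; arXiv:1205.4577.

\bibitem[Ch]{Ch}
G.~Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci.~\textbf{9} (1979), 141--145.

\bibitem[Gr]{Gr}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Quatri\`eme partie}, Inst. Hautes \'Etudes Sci. Publ. Math.~\textbf{32} (1967), 5--361.

\bibitem[Hu]{Hu}
C.~Huneke, \emph{Problems on local cohomology}, in: Free resolutions in commutative algebra and algebraic geometry (Sundance, Utah, 1990), 93--108, Res. Notes Math.~\textbf{2}, Jones and Bartlett, Boston, MA, 1992.

\bibitem[HS]{HS}
C.~Huneke and R.~Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc.~\textbf{339} (1993), 765--779.

\bibitem[Ka]{Ka}
M.~Katzman, \emph{An example of an infinite set of associated primes of a local cohomology module}, J. Algebra~\textbf{252} (2002), 161--166.

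\bibitem[Ly1]{Ly1}
G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math.~\textbf{113} (1993), 41--55.

\bibitem[Ly2]{Ly2}
G.~Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math.~\textbf{491} (1997), 65--130.

\bibitem[Ly3]{Ly3}
G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case}, Comm. Algebra~\textbf{28} (2000), 5867--5882.

\bibitem[Ly4]{Ly4}
G.~Lyubeznik, \emph{A characteristic-free proof of a basic result on $\calD$-modules}, J. Pure Appl. Algebra~\textbf{215} (2011), 2019--2023; arXiv:1004.4225.

\bibitem[Ma1]{Ma1}
L.~Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, preprint, 2026, arXiv:2604.10964.

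\bibitem[Ma2]{Ma2}
L.~Ma, \emph{Local cohomological dimension and depth in mixed characteristic}, preprint, 2026, arXiv:2608.08092.

\bibitem[Mat]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math.~\textbf{8}, Cambridge University Press, Cambridge, 1986.

\bibitem[Mu]{Mu}
T.~Murayama, \emph{Finiteness of associated primes for local cohomology modules of excellent locally unramified regular rings of finite Krull dimension}, preprint, 2025, arXiv:2506.17875.

\bibitem[Si]{Si}
A.~K.~Singh, \emph{$p$-torsion elements in local cohomology modules}, Math. Res. Lett.~\textbf{7} (2000), 165--176.

\bibitem[St]{St}
The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
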